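\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{dt}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\dv}{\bar\partial}
\newcommand{\Dr}{{\not}D}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Monopoles of Finite Energy on K\"ahler Surfaces with Cusps, and Stable Parabolic Pairs}
\author{Claude}
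\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Okonek and Teleman [OT] coupled the Seiberg-Witten equations [W] to connections in unitary bundles of arbitrary rank, and identified the solutions on a closed K\"ahler surface with stable pairs.

Many natural K\"ahler surfaces are not closed. Non-compact arithmetic ball quotients, Hilbert modular surfaces, and complements of divisors with metrics of Poincar\'e type are complete and have finite volume, and their ends collapse.

This paper extends the correspondence to such surfaces. The only condition on the solutions at infinity is that their energy be finite.

Let $(X,g)$ be a K\"ahler surface with its canonical ${\rm Spin}^c$-structure, let $b$ be the Chern connection in $K_X^\vee$, and let $E$ be a unitary bundle of rank $r$. The equations for a unitary connection $A$ in $E$ and a spinor $\Psi\in A^0(\Sigma^+\otimes E)$ are
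$$\left\{\begin{array}{lcc}\Dr_{A,b}\Psi&=&0\\ \Gamma(F^+_{A,b})&=&(\Psi\bar\Psi)_0,\end{array}\right.\eqno(SW)$$
where $F_{A,b}=F_A+\frac12F_b\id_E$. A solution has \emph{finite energy} if $F_A\in L^2$. On the surfaces considered here it then has a degree $J(A):=\frac1\pi\int_X\tr(i\Lambda F_{A,b})$.

The theorem of [OT] rests on Bradlow's work on the vortex equation [Br]. L\"ubke and Teleman [LT] carried the theory over to closed Hermitian surfaces. Abelian monopoles on manifolds of finite volume have been studied by Biquard [Bi3] and Rollin [Ro].

Hermitian-Einstein metrics on non-compact manifolds have been constructed by Simpson [S], Mochizuki [M2], Zhang, Zhang and Zhang [ZZZ], and Wu and Zhang [WZ]. For parabolic bundles see [Bi1], [Bi2], [LN], [LiT], and for singular spaces and singular metrics [BS], [Ch], [J]. These existence theorems start from a background metric or from an extension of the bundle.

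To classify all solutions, one has to produce the extension. For square integrable curvature this was done by Bando [Ba] at a smooth point with a smooth base metric; see [Bi1], [LiT] for related results along a smooth curve. For the Poincar\'e metric, the extension theorems of Cornalba and Griffiths [CG], Simpson [S] and Mochizuki [M1] assume bounded curvature, and that of Biquard [Bi2] assumes weighted $L^p$ bounds along a smooth divisor.

We consider \emph{K\"ahler surfaces with cusps} (Definition \ref{cusps}). They have the form $X=\bar X\setminus(D\cup S)$, where $\bar X$ is a compact normal surface, $D$ is a normal crossing divisor along which $g$ is of Poincar\'e type, and $S$ is a finite set of point cusps. Our result is:

\begin{thm}\label{main}
Let $(X,g)$ be a K\"ahler surface with cusps, let $E$ be a unitary bundle of any rank over $X$, and put $\lambda:=\frac12\deg_g(K_{\bar X}+D)$.

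The gauge equivalence classes of finite energy solutions of $(SW)$ with $J(A)\le0$ are in natural bijection with the isomorphism classes of $\lambda$-polystable parabolic pairs on $(\bar X,D)$ of topological type $E$ over $X$. The irreducible solutions correspond to the $\lambda$-stable pairs.
\end{thm}

The solutions with $J(A)>0$ are obtained by passing to $E^\vee\otimes K_X$. For $D=S=\emptyset$ the bijection is that of [OT, Theorem 4.2]. For non-compact $X$ we prove a bijection only, and do not construct analytic structures on the two sides.

The theorem applies to every complete K\"ahler surface of finite volume and pinched negative curvature, and to Hilbert modular surfaces. In these cases no boundary data remain: irreducible monopoles of finite energy are the stable pairs formed by an \emph{algebraic} vector bundle on $X$ and a section. The same proof classifies the instantons of finite energy.

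The main step is an extension theorem for bundles with square integrable curvature on collapsing ends (Theorem \ref{ext}). Such an end satisfies no Sobolev inequality. A suitable covering does, but there the energy becomes infinite. We overcome this with a Cwikel-Lieb-Rozenblum inequality for von Neumann dimensions, which involves only the energy of one fundamental domain. At a point cusp it yields holomorphic sections by Poincar\'e series. Along $D$ it yields a Fredholm theory for almost all weights, and Serre duality then produces the parabolic structure.

\section{Surfaces with cusps and parabolic sheaves}

Let $\bar X$ be a compact connected normal complex surface, and $S\subset\bar X$ a finite set containing the singular points. Let $D=\sum_{i\in I}D_i$ be a divisor with simple normal crossings, disjoint from $S$. If $D\ne0$ we assume that $\bar X$ is projective. Put $X:=\bar X\setminus(D\cup S)$, and fix a base point $o\in X$. We embed a neighbourhood of each $p\in S$ in some $\C^n$ with $p=0$, and write $|x|$ for the norm. The letter $C$ denotes varying positive constants.

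\begin{dt}\label{cusps}
Let $g$ be a complete K\"ahler metric on $X$ with finite volume, bounded Ricci curvature, and K\"ahler form $\omega$. We call $(X,g)$ a K\"ahler surface with cusps if the following holds.

A. In coordinates in which $D=\{z_1\cdots z_l=0\}$, $l\in\{1,2\}$, the metric is quasi-isometric to
$$\sum_{i\le l}\frac{|dz_i|^2}{|z_i|^2\log^2|z_i|^2}+\sum_{i>l}|dz_i|^2 .$$

B. On a punctured neighbourhood of each $p\in S$:

i) there is a smooth function $\psi$, tending to $-\infty$ at $p$, with $|d\psi|\le C$ and $C^{-1}\omega\le i\partial\dv\psi\le C\omega$;

ii) $\dist(o,x)/\log|x|\to0$ as $x\to p$;

iii) on some normal covering, all compactly supported functions satisfy
\begin{equation}\label{sob}
\|f\|_{L^4}^2\le C(\|df\|^2+\|f\|^2).
\end{equation}
\end{dt}

Here $\|\ \|$ is the $L^2$-norm. Examples are given in Section 6. We put $L:=i\Lambda\partial\dv$, which is half the Laplace-Beltrami operator.

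Let $\sigma_i$ be the canonical section of $\OO(D_i)$. Choose smooth metrics such that $\tau_i:=-\log|\sigma_i|^2$ is constant near $S$ and sufficiently large everywhere. Put $|\sigma|:=\prod|\sigma_i|$ and $\tau:=\sum\tau_i$.

Let $\varrho\ge0$ be a smooth function equal to $\sum\log\tau_i$ near $D$ and to $-\psi$ near $S$. It is proper, $d\varrho$ and $\partial\dv\varrho$ are bounded, and $L\varrho\le-1/C$ outside a compact set. Cutting off $\varrho/R$ gives compactly supported functions $\chi_R$ which increase to $1$, with $|d\chi_R|+|\partial\dv\chi_R|\le C/R$. Integrating $f^2L\varrho$ by parts gives
\begin{equation}\label{hardy}
\|f\|^2\le C\Big(\|df\|^2+\int_X\zeta f^2\Big),\qquad f\in H^1(X),
\end{equation}
for a fixed smooth function $\zeta\ge0$ with compact support. In particular the Poincar\'e inequality holds on $X$.

The Ricci bound implies a mean value inequality [SC]: if $f\ge0$ and $Lf\ge-Cf$ on the unit ball $B(x)$, then
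\begin{equation}\label{mv}
f(x)^q\le\frac{C'}{\Vol B(x)}\int_{B(x)}f^q,\qquad q=1,2.
\end{equation}
This applies to the norm of a holomorphic section of a bundle with bounded $\Lambda F$. Near $D$ we have $\Vol B(x)\ge1/(C\prod\tau_i)$. Near $S$, volume comparison and B.ii) give $\Vol B(x)\ge|x|/C$.

For $p\in D\cup S$ choose a finite holomorphic map $\pi_p$ from a small neighbourhood of $p$ onto a ball in $\C^2$, with $\pi_p^{-1}(0)=\{p\}$; for $p\in D$ take a chart. Let $\ell_p\ge0$ be the pull-back of a cut-off of $-\log|z|^2$. For $p\in S$ it is comparable to $-\log|x|$ near $p$.

We call a function $u$ on $X$ \emph{negligible} if for every $\varepsilon>0$ there are a finite set $Z\subset D\cup S$ and a constant $C$ such that, outside a compact set,
$$|u|\le\varepsilon\tau+C\Big(1+\sum_{p\in Z}\ell_p\Big).$$

\begin{lm}\label{stokes}
Let $u$ be negligible. Suppose that $u$ and $Lu$ are locally integrable, and that the negative part of $Lu$ is integrable. Then $Lu\in L^1$ and $\int_XLu=0$.
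\end{lm}
\pf We first show that $L\ell_p\in L^1$ and $\int L\ell_p=0$. The current $(\pi_p)_*\omega$ is dominated by $Ci\partial\dv\psi_p$, where $\psi_p=(\pi_p)_*\psi$ for $p\in S$, and $\psi_p=|z|^2-\sum_{i\le l}\log\log|z_i|^{-2}$ for $p\in D$. In both cases $\psi_p$ is plurisubharmonic with Lelong number zero at the origin; for $p\in S$ this follows from B.i) and B.ii).

So the trivial extension of $(\pi_p)_*\omega$ is closed, by the Skoda-El Mir theorem, and has Lelong number zero. Its product with $i\partial\dv\log|z|^2$ is therefore a locally finite measure without atom at the origin [De, Ch.~III]. The claim follows from Stokes' theorem.

Given $\varepsilon$, choose $Z\supset S$ and $M\ge1$ such that the proper function $\beta:=\tau+M\sum_Z\ell_p$ satisfies $|u|\le\varepsilon\beta+C$ outside a compact set. We have $L\beta\in L^1$, and $\Phi:=\int L\beta=\int L\tau$ does not depend on $\varepsilon$.

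Let $\kappa$ be smooth and convex on $[0,\infty)$, with $\kappa(0)=1$, $\kappa'(0)=-1$, and $\kappa=0$ on $[2,\infty)$. The functions $\kappa_T:=\kappa(\beta/T)$ have compact support, increase to $1$, and satisfy
$$L\kappa_T=T^{-1}\kappa'(\beta/T)L\beta+T^{-2}\kappa''(\beta/T)|\partial\beta|^2 .$$
The integral of $u$ against the first term tends to $0$ by dominated convergence. The second term is non-negative, and its integral is $(\Phi+o(1))/T$ because $\int L\kappa_T=0$. Hence
$$\limsup_{T\to\infty}\Big|\int\kappa_TLu\Big|=\limsup_{T\to\infty}\Big|\int uL\kappa_T\Big|\le2\varepsilon\Phi .$$
Monotone convergence finishes the proof.\qed

Fix a resolution $\nu:\hat X\to\bar X$ which replaces each point of $S$ by a curve. Over a small neighbourhood $U$ of $p\in S$ there is a K\"ahler form $\theta$ on $\nu^{-1}(U)$ with
\begin{equation}\label{rho}
\theta=i\partial\dv\rho\ \hbox{ on }U\setminus\{p\},\qquad\rho<0,\qquad-\rho\hbox{ comparable to }\ell_p\hbox{ near }p .
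\end{equation}
To obtain $\rho$, take the logarithm of the norm of the canonical section of a relatively anti-ample exceptional divisor, and add a multiple of $|x|^2$ and a constant. Lemma \ref{stokes}, applied to a cut-off of $\rho$, shows that $\Lambda\theta$ is integrable near $p$. So every smooth $(1,1)$-form on $\hat X$ can be integrated against $\omega$.

\begin{dt}
A parabolic sheaf on $(\bar X,D)$ is a reflexive coherent sheaf $\EE$ on $\bar X$ together with, for each $i$, a decreasing flag of subbundles of $\EE|_{D_i}$ with increasing weights in $[0,1)$. A parabolic pair is a parabolic sheaf with a section $\varphi\in H^0(\bar X,\EE)$.
\end{dt}

The sheaf $\EE$ is locally free outside $S$, and $\hat\EE:=(\nu^*\EE)^{\vee\vee}$ is locally free on $\hat X$. Saturated subsheaves inherit weighted flags from the general points of the $D_i$. Let $a_i(\EE)$ be the sum of the weights along $D_i$, counted with multiplicity. Using Chern forms of smooth metrics on $\hat X$, we put
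$$\deg_g\EE:=\int_X\Big(c_1(\hat\EE)+\sum_ia_i(\EE)\,c_1(\OO(D_i))\Big)\wedge\omega .$$
By Lemma \ref{stokes} this is independent of these metrics and of the resolution.

Two flags in a vector space can be split simultaneously. So near every point of $D$ there is a frame $e_1,\dots,e_r$ compatible with the flags, $e_j$ having weight $a_{ij}$ along $D_i$. It defines a flat diagonal metric with $|e_j|=\prod_i|z_i|^{a_{ij}}$.

A \emph{model metric} is obtained by patching these metrics with a partition of unity on $\hat X$, using a smooth metric of $\hat\EE$ away from $D$. The multivalued unitary frames $e_j/\prod z_i^{a_{ij}}$ are related by bounded holomorphic matrices. By the Cauchy estimates, a model metric therefore has bounded curvature near $D$.

A metric $h$ in $\EE|_X$ is \emph{adapted} if $|\log(k^{-1}h)|$ is negligible for a model metric $k$. Near $p\in S$ this is equivalent to the condition
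\begin{equation}\label{moderate}
\hbox{every germ in $\EE_p$ or $\EE_p^\vee$ has $h$-norm $O(|x|^{-C})$.}
\end{equation}
Indeed, model metrics satisfy (\ref{moderate}). Any two metrics which satisfy it are mutually bounded up to a power of $|x|$, because a power of the maximal ideal multiplies $\id_\EE$ into the image of $\EE_p\otimes\EE_p^\vee$.

\begin{pr}\label{degree}
Let $h$ be an adapted metric with $\Lambda F_h\in L^1$.

i) If $\FF\subset\EE$ is saturated, with orthogonal projection $\Pi$, then
$$2\pi\deg_g\FF=\int_X\big(\tr(\Pi\, i\Lambda F_h)-|\dv\Pi|^2\big).$$

ii) Suppose that $h$ is a model metric near $D$. Then every saturated subsheaf $\FF\subset\EE|_X$ with $\dv\Pi\in L^2$ extends to a saturated subsheaf of $\EE$.
\end{pr}
\pf i) Give $\det\hat\FF$ a smooth metric multiplied by $\prod|\sigma_i|^{2a_i(\FF)}$, and write the metric induced by $h$ as $e^u$ times this one. By the Chern-Weil formula and Lemma \ref{stokes} it suffices to show that $u$ is negligible. The finitely many logarithmic poles of $u$ in $X$ contribute no mass to $Lu$.

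We may suppose that $h$ is a model metric. At $S$ the induced metric of $\FF$ satisfies (\ref{moderate}). At a general point of $D$ a compatible frame of $\FF$ extends to one of $\EE$, so $u$ is bounded there. Hence, near any $p\in D$, the Pl\"ucker coordinates show that $e^u$ is comparable to a sum $\sum_J|f_J|^2\prod_i|z_i|^{2b_{iJ}}$, with $f_J$ holomorphic and $b_{iJ}\ge0$, which vanishes at most at $p$. The Nullstellensatz gives $|u|\le C(1+\ell_p)$.

ii) (cf.\ [S, \S10], [LN]) We have to extend the ratios of the Pl\"ucker coordinates of $\FF$ meromorphically. Consider a smooth point of $D=\{z_1=0\}$. On almost every punctured disc $z_2={\rm const}$, the bundle $\det\FF$ has integrable curvature. If $f$ trivializes it there, the mean of $\log|f|_h$ over $|z_1|=\delta$ is $O(|\log\delta|)$.

By Jensen's formula the ratios have Nevanlinna characteristic $O(|\log\delta|)$, so they are meromorphic at $z_1=0$. Levi's theorem [Si] says that a meromorphic function which extends on uncountably many such discs extends to the bidisc. Finally, meromorphic functions extend across isolated points of a normal surface.\qed

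\section{The coupled Seiberg-Witten equations}

Write $\Psi=\varphi+\alpha\in A^0(E)\oplus A^{02}(E)$, and normalize the scalar curvature by $s=i\Lambda F_b$. By the pointwise computation in [OT, Proposition 2.6], the system $(SW)$ reads
$$F_A^{02}=\tfrac12\alpha\otimes\bar\varphi,\qquad\dv_A\varphi+\dv_A^*\alpha=0,\qquad i\Lambda F_{A,b}=-\tfrac12\big(\varphi\otimes\bar\varphi-*(\alpha\otimes\bar\alpha)\big).$$
For a bounded smooth real function $t$ we also consider the vortex system
$$\dv_A^2=0,\qquad\dv_A\varphi=0,\qquad i\Lambda F_A+\tfrac12\varphi\otimes\bar\varphi-\tfrac12t\id_E=0.\eqno(V_t)$$

\begin{lm}\label{decouple}
The finite energy solutions of $(SW)$ with $J(A)\le0$ have $\alpha=0$, and they are exactly the finite energy solutions of $(V_{-s})$ in $E$. Those with $J(A)\ge0$ have $\varphi=0$, and correspond via $\bar\alpha$ to the finite energy solutions of $(V_{-s})$ in $E^\vee\otimes K_X$.
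\end{lm}
\pf (cf.\ [W], [OT]) Since $|(\Psi\bar\Psi)_0|^2\ge\frac12|\Psi|^4$ and $F_{A,b}\in L^2$, we have $\Psi\in L^4\subset L^2$. Applying $\dv_A$ to the Dirac equation gives $\dv_A\dv_A^*\alpha+\frac12|\varphi|^2\alpha=0$. Pairing with $\chi_R^2\alpha$, we get
$$\|\chi_R\dv_A^*\alpha\|^2+\tfrac12\int\chi_R^2|\varphi|^2|\alpha|^2\le CR^{-1}\|\chi_R\dv_A^*\alpha\|\,\|\alpha\| .$$
Thus $\dv_A^*\alpha=0$ and $|\varphi||\alpha|=0$. So $A$ is integrable, $\varphi$ and $\bar\alpha$ are holomorphic, and one of them vanishes identically. The trace of the last equation gives $2\pi J(A)=\|\alpha\|^2-\|\varphi\|^2$, which decides which one.\qed

\begin{lm}\label{bounded}
For a finite energy solution of $(V_t)$, both $\varphi$ and $\Lambda F_A$ are bounded.
\end{lm}
\pf The equations give $\varphi\in L^4$ and
\begin{equation}\label{phi}
L|\varphi|^2\ge\tfrac12|\varphi|^2(|\varphi|^2-t).
\end{equation}
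Hence $f:=(|\varphi|^2-\sup|t|)_+$ is subharmonic and square integrable. Testing with $\chi_R^2f$ shows that $f$ is constant.\qed

\section{Bundles with square integrable curvature}

In this section $E$ is a holomorphic bundle on $X$ with a Hermitian metric $h$ whose curvature satisfies
$$F\in L^2,\qquad\Lambda F\in L^\infty .$$

Let $\tilde U\to U$ be a normal covering with group $G$. We use the von Neumann trace $\tr_G$ and dimension $\dim_G$ [A]. Recall that $\dim_G\ell^2(G)^n=n$, and that bounded equivariant injections do not decrease the dimension.

For a bounded equivariant operator $P$ on $L^2$-sections over $\tilde U$, put $[P]^2(x):=\sum_n|Pu_n(x)|^2$, where $(u_n)$ is any orthonormal basis. This function is $G$-invariant, and $\int_U[P]^2=\tr_G(P^*P)$.

The next lemma is a Cwikel-Lieb-Rozenblum inequality. Its proof follows the method of Rumin [Ru] and Frank [F].

\begin{lm}\label{clr}
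Suppose that $\tilde U$ satisfies (\ref{sob}). Let $W$ be a Hermitian bundle with unitary connection on $U$, and let $V\ge0$ be a bounded function on $U$. Let $\NN\subset H^1_0(\tilde U,W)$ be a closed invariant subspace on which
$$\|u\|_{H^1}^2:=\|\nabla u\|^2+\|u\|^2\le\int_{\tilde U}V|u|^2 .$$
Then $\dim_G\NN\le C\rk(W)\int_UV^2$, where $C$ depends only on the constant in (\ref{sob}).
\end{lm}
\pf By exhaustion we may assume that $d:=\dim_G\NN$ is finite. Let $H=\nabla^*\nabla+1$ with Dirichlet conditions, and let $P_\mu$ be its spectral projection for $[0,\mu]$.

The Sobolev inequality and Kato's inequality give $\|e^{-H/\mu}\|_{L^2\to L^\infty}\le C\mu$; see [Da, \S2.4] for the scalar estimate. Hence $[P_\mu]^2\le C\rk(W)\mu^2$. Summing over dyadic intervals, we get $[P_\mu H^{-1/2}]^2\le C_1\mu$ with $C_1=C\rk(W)$.

Let $Q$ be the orthogonal projection of $L^2$ onto $H^{1/2}\NN$, and put $f:=[H^{-1/2}Q]^2$. The triangle inequality gives $[(1-P_\mu)H^{-1/2}Q]\ge\sqrt f-\sqrt{C_1\mu}$. Since $\int_0^\infty(1-P_\mu)H^{-1}d\mu=1$,
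$$d=\int_0^\infty\!\!\int_U[(1-P_\mu)H^{-1/2}Q]^2\,d\mu\ge\int_U\int_0^\infty\big(\sqrt f-\sqrt{C_1\mu}\big)_+^2\,d\mu=\frac1{6C_1}\int_Uf^2 .$$
The hypothesis says that $Q\le QH^{-1/2}VH^{-1/2}Q$. Taking traces, we find $d\le\int_UVf\le\|V\|(6C_1d)^{1/2}$.\qed

We first treat the point cusps. Step 2 below adapts Grauert's solution of the Levi problem, in the form given for coverings by Gromov, Henkin and Shubin [GHS]. Forming Poincar\'e series from products of $L^2$-sections is an idea found in Gromov [G].

\begin{pr}\label{point}
The bundle $E$ has a reflexive extension across each $p\in S$, and $h$ satisfies (\ref{moderate}).
\end{pr}
\pf Rescale the embedding so that $U=\{|x|<1\}$ is a small connected neighbourhood of $p$. Let $\tilde U\to U\setminus\{p\}$ be the restriction of the covering in B.iii).

Let $\vartheta$ be a convex increasing function of $|x|^2$ which vanishes near $p$, has positive derivative for $|x|^2\ge\frac12$, and equals $-\log(1-|x|^2)$ up to a constant near $\partial U$. We give $U\setminus\{p\}$ the complete K\"ahler metric $\omega+i\partial\dv\vartheta$, give $E$ the metric $he^{-M\vartheta}$, and lift both to $\tilde U$. Let $\Box$ be the Dolbeault Laplacian on $E$-valued $(2,1)$-forms, with quadratic form $Q(u)=\|\dv u\|^2+\|\dv^*u\|^2$.

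\medskip\noindent{\it Step 1. For large $M$, the spectral subspace $\NN$ of $\Box$ for $[0,\frac18]$ has finite $G$-dimension.}

Choose functions $\eta_1,\eta_2$ of $|x|$ with $\eta_1^2+\eta_2^2=1$, supported in $U_1:=\{|x|^2<\frac34\}$ and in $\{|x|^2>\frac12\}$ respectively. For compactly supported $u$,
$$Q(u)\ge Q(\eta_1u)+Q(\eta_2u)-C_0\|u\|^2$$
with $C_0$ independent of $M$. For large $M$ the Bochner-Kodaira-Nakano inequality gives $Q(\eta_2u)\ge(C_0+1)\|\eta_2u\|^2$. To $\eta_1u$ we apply the Weitzenb\"ock formula, whose curvature term involves only the Ricci tensor and the curvature of the bundle. The result is
\begin{equation}\label{basic}
2Q(u)\ge2\|u\|^2+\|\eta_1u\|_{H^1}^2-\int V|\eta_1u|^2,\qquad V:=C(1+|F|).
\end{equation}
Since the volume is finite, $V\in L^2(U_1)$.

Let $\NN'\subset\NN$ be a closed invariant subspace of finite dimension $d$. Let $\NN_R\subset\NN'$ be the spectral subspace for $[\frac12,1]$ of the compression of $\chi_R^2$ to $\NN'$. The compression of $1-\chi_R^2$ has trace tending to $0$, so $\dim_G\NN_R\to d$. For large $R$ and $u\in\NN_R$,
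$$Q(\chi_Ru)\le\tfrac14\|u\|^2\le\tfrac12\|\chi_Ru\|^2 .$$
Inequality (\ref{basic}) extends to $\chi_Ru$, because the metric is complete and $V$ is bounded on the support of $\chi_R$. It gives
$$\|\chi_Ru\|^2+\|\eta_1\chi_Ru\|_{H^1}^2\le\int V|\eta_1\chi_Ru|^2 .$$
Thus $u\mapsto\eta_1\chi_Ru$ maps $\NN_R$ isomorphically onto a space to which Lemma \ref{clr} applies. Letting $R\to\infty$ we obtain $d\le C\int_{U_1}V^2$, a bound independent of $\NN'$.

\medskip\noindent{\it Step 2. Sections on the covering.}

Let $x_0\in\partial U$, let $B\subset X$ be a small coordinate ball around $x_0$, and let $e$ be a holomorphic section of $K_X\otimes E$ over $B$. Choose $\eta\in C_c^\infty(B)$ equal to $1$ near $x_0$. If $x_1\in U$ is close enough to $x_0$, all zeros in $\bar U$ of the holomorphic function $f(x):=\langle x-x_1,x_0\rangle$ lie in the interior of $\{\eta=1\}$.

Label the sheets over $B$ by $G$. For $a=(a_{\gamma j})\in\ell^2(G)^n$ define, on the sheet $\gamma$,
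$$u_a:=\eta\sum_{j=1}^na_{\gamma j}f^{-j}e,\qquad\beta_a:=\dv\eta\wedge\sum_{j=1}^na_{\gamma j}f^{-j}e .$$
The form $\beta_a$ is smooth, $\dv$-closed and square integrable on $\tilde U$. If $n>\dim_G\NN$, there is an $a\ne0$ with $\beta_a\perp\NN$. Then $\beta_a=\dv w$, where $w=\dv^*\Box^{-1}\beta_a$ is smooth and square integrable.

Let $m$ be the largest index for which some $a_{\gamma m}$ is non-zero. After translating and scaling we have $a_{1m}=1$. Then $v:=f^m(u_a-w)$ is holomorphic on $\tilde U$, and it is square integrable over $\{|x|\le r_0\}$ for every $r_0<1$. At the lift $\tilde x_1$ of $x_1$ to the sheet $1$ it takes the value $e(x_1)$.

\medskip\noindent{\it Step 3. Poincar\'e series.}

Apply H\"ormander's theorem for $(2,1)$-forms on the complete K\"ahler manifold $\tilde U$ [De, Ch.~VIII], with the lifted weight $|x|^2+2\log|x-x_1|^2$. Correcting a cut-off local form, we get a square integrable holomorphic $2$-form $\Omega$ which is non-zero at $\tilde x_1$ and vanishes at all other points over $x_1$.

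By the Cauchy-Schwarz inequality, the series $\sum_\gamma\gamma^*(\Omega\otimes v)$ converges in $L^1$ on each set $\{0<|x|\le r_0\}$. Its sum is a holomorphic section of $K_X^2\otimes E$ on $U\setminus\{p\}$, with value $\Omega(\tilde x_1)\otimes e(x_1)$ at $x_1$.

The bundle $K_X$ has bounded curvature, so we may apply this to $E\otimes K_X^{-2}$ and to $E^\vee\otimes K_X^{-2}$. By compactness we find $r_0<1$ and finitely many sections of $E$ and of $E^\vee$, integrable near $p$, which generate these bundles along $\{|x|=r_0\}$. By (\ref{mv}) their norms are $O(|x|^{-1})$.

\medskip\noindent{\it Step 4. The extension.}

The subset of $\{0<|x|<r_0\}$ on which these sections fail to generate is discrete. Otherwise, by the Remmert-Stein theorem, its closure would contain a compact curve in $\C^n$.

The sections define maps $\OO^a\to E\to\OO^{a'}$, whose composite extends across $p$ by normality. Its image $\GG$ is coherent and agrees with $E$ outside a discrete set. So $\EE:=\GG^{\vee\vee}$ extends $E$. Our sections generate submodules of finite colength in $\EE_p$ and in $\EE_p^\vee$, which proves (\ref{moderate}).\qed

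We turn to $D$, and suppose $D\ne0$. Replace $E$ near $\nu^{-1}(S)$ by $\hat\EE$ with a smooth metric, and work on $Y:=\hat X\setminus D$.

Let $H$ be a very ample line bundle on $\hat X$ with a positively curved metric $h_0$. The curvature of $h_1:=h_0\prod\tau_i$ is the Carlson-Griffiths metric of $Y$. It is complete, quasi-isometric to $g$ near $D$, and has bounded curvature [K]. We use it in the next two lemmas.

For $c\in\R^I$ let $E_c$ be the bundle $E$ with the metric $h\prod|\sigma_i|^{-2c_i}$. Under the obvious isometry with $E$, its Chern connection becomes
$$\nabla_c:=\nabla+\sum_ic_i(\dv-\partial)\log|\sigma_i| .$$
This formula makes sense for any unitary connection.

\begin{lm}\label{average}
Fix a cube in $\R^I$. Let $W$ be any Hermitian bundle with unitary connection on $Y$, and let $0\le V\in L^2(Y)$. The set of $c$ in the cube for which the inequality
$$\int_YV|u|^2\le\|\nabla_cu\|^2+\|u\|^2$$
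fails for some $u\in C_c^\infty(W)$ has measure at most $C\rk(W)\|V\|^2$. The constant is independent of $W$ and $V$.
\end{lm}
\pf By truncation we may suppose that $V$ is bounded. Smooth forms on $\hat X$ are bounded on $Y$. Using a partition of unity and multiplying $V$ by a constant, we may therefore work on a product of $l$ punctured discs and $2-l$ discs, with $\nabla_c=\nabla-i\sum_{j\le l}c_j\,d\arg z_j$.

The $\Z^l$-covering of this product is quasi-isometric to a domain in a product of hyperbolic and Euclidean planes, so it satisfies (\ref{sob}). By Fourier decomposition, the Dirichlet operator $\nabla^*\nabla+1-V$ on the covering is the direct integral over $c\in[0,1]^l$ of the operators $\nabla_c^*\nabla_c+1-V$.

The $\Z^l$-dimension of its negative spectral subspace is the integral of the dimensions of theirs. Lemma \ref{clr} bounds this integral, and hence the measure of the set where the integrand is non-zero.\qed

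\begin{lm}\label{lattice}
On almost every line in $\R^I$ parallel to ${\bf1}=(1,\dots,1)$, almost every point $c$ has the following property. The bundle $E$ has a locally free extension $\EE_c$ to $\hat X$ such that local sections $v$ of $\EE_c$ and $v^*$ of $\EE_c^\vee$ satisfy
\begin{equation}\label{two}
|v|_{E_c}\le C\delta^{-C},\qquad|v^*|_{E_c}\le C|\sigma|^{-1}\delta^{-C},
\end{equation}
where $\delta$ is the distance in $\hat X$ from a finite subset of $D$, depending on $c$.
\end{lm}
\pf Put $V_0:=1+|F|\in L^2$ and $E'_c:=E_c^\vee\otimes K_Y$. We write $\Dr=\sqrt2(\dv+\dv^*)$.

\medskip\noindent{\it Step 1. The index.}

Apply Lemma \ref{average} to $\Lambda^{0*}\otimes E$ and to $V_0/\varepsilon$, restricted to complements of large compact sets. For almost every $c$ we find that for each $\varepsilon>0$ there is a compact set $K$ with
$$\int_{Y\setminus K}V_0|u|^2\le\varepsilon(\|\nabla_cu\|^2+\|u\|^2).$$
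By the Weitzenb\"ock formula, the graph norm of $\Dr$ on $\Lambda^{0*}\otimes E_c$ is then equivalent to the $H^1$-norm. Since $V_0\ge1$, the domain embeds compactly in $L^2$. So $\Dr$ has compact resolvent.

This property and the index are unchanged by bounded perturbations. Every smooth bundle on $\hat X$ is a summand of a trivial one, and smooth connections differ by bounded forms. Twisting $\Dr$ with such bundles and taking the index therefore defines a homomorphism $K^0(\hat X)\to\Z$.

The class $1-[H]$ is nilpotent, so the index $P(N)$ of $\Dr$ on $E_c\otimes H^N$ is a polynomial in $N\in\Z$. It does not change when $h_0$ is replaced by $h_1$, because $d\log\tau_i$ is bounded. By Serre duality for harmonic forms, the index on $E'_c\otimes H^N$ is $P(-N)$.

\medskip\noindent{\it Step 2. Vanishing.}

Give $H$ the metric $h_1$, and let $u$ be a $(0,q)$-form with values in $E_c\otimes H^N$, where $q\ge1$ and $N\ge1$. The formulas of Weitzenb\"ock and of Bochner-Kodaira-Nakano give
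$$\|\Dr u\|^2\ge\|\nabla u\|^2-C\int(N+V_0)|u|^2,\qquad\|\Dr u\|^2\ge\int(N-CV_0)|u|^2 .$$
Combining them, we get
$$\|\nabla u\|^2+N\|u\|^2\le C_2\|\Dr u\|^2+C_2\int V_0|u|^2 ,$$
uniformly for $c$ in a cube. Now apply Lemma \ref{average} to $V_N:=(C_2V_0-N/2)_+$. Outside a set of $c$ of measure at most $C\|V_N\|^2$, which tends to $0$, we obtain
\begin{equation}\label{gap}
(N/2-1)\|u\|^2\le C_2\|\Dr u\|^2 .
\end{equation}
Hence, for almost every $c$, there are infinitely many $N$ for which (\ref{gap}) holds for both $E_c$ and $E'_c$. For these $N$, the spaces $A_c(N)$ and $A'_c(N)$ of square integrable holomorphic sections of $E_c\otimes H^N$ and $E'_c\otimes H^N$ have dimensions $P(N)$ and $P(-N)$.

For large such $N$ they also generate the fibres at any given point $x\in Y$. To see this, choose coordinates centred at $x$ and a local frame $e$ of $H$ with $\log|e|^2=-|z|^2+O(|z|^3)$. Cut off $v\otimes e^N$, where $v$ is a local holomorphic section. The error is exponentially small in $N$, and by (\ref{gap}) so is the $L^2$-norm of a correction. The mean value inequality on the ball of radius $N^{-1/2}$ shows that the correction is small at $x$.

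\medskip\noindent{\it Step 3. Coherent extensions.}

Let $B_c(N)$ and $B'_c(N)$ be the spaces of holomorphic sections which are bounded when $H$ has the smooth metric $h_0$. For $\varepsilon>0$ we have $B_{c+\varepsilon\bf1}(N)\subset A_c(N)$, and (\ref{mv}) gives $A_{c+\varepsilon\bf1}(N)\subset B_c(N)$.

The spaces $A_c(N)$ decrease with $c$, so by Step 1 they are all finite-dimensional. On each line parallel to $\bf1$ their dimensions jump at only countably many points. At all other points $A_c(N)=B_c(N)$ for every $N$. The same holds for $A'_c$ and $B'_c$. Fix $c$ with these properties and those of Steps 1 and 2.

Now $B:=\bigoplus_{N\ge0}B_c(N)$ and $B':=\bigoplus_{N\ge0}B'_c(N)$ are graded modules over $\bigoplus H^0(\hat X,H^N)$. Pairing their elements gives bounded holomorphic $2$-forms with values in powers of $H$. Since $|dz_1\wedge dz_2|$ is comparable to $\prod|\sigma_i|\tau_i$, these forms extend holomorphically to $\hat X$.

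Thus $r$ generically independent elements of some $B'_c(N_0)$ embed $B$ in $\bigoplus_NH^0(\hat X,K_{\hat X}\otimes H^{N+N_0})^r$. So $B$ is finitely generated, and it defines a torsion-free coherent sheaf $\GG$ on $\hat X$. By Step 2, $\GG|_Y=E$, and $\GG$ has Hilbert polynomial $P(N)$. In the same way $B'$ defines a sheaf $\GG'\subset\GG^\vee\otimes K_{\hat X}$ with Hilbert polynomial $P(-N)$.

\medskip\noindent{\it Step 4. Duality.}

Put $\EE_c:=\GG^{\vee\vee}$. The quotient $\EE_c/\GG$ has finite length $l$. Serre duality on $\hat X$ gives
$$\chi(\EE_c^\vee\otimes K_{\hat X}\otimes H^N)=\chi(\EE_c\otimes H^{-N})=P(-N)+l .$$
So $\GG'$ has finite colength in $\EE_c^\vee\otimes K_{\hat X}$. Local sections of $\GG$ and of $\GG'$ are bounded by construction, and (\ref{two}) follows.\qed

We return to $(X,g)$ and to the original metric $h$.

\begin{thm}\label{ext}
Let $(E,h)$ be a holomorphic Hermitian bundle on a K\"ahler surface with cusps, with $F\in L^2$ and $\Lambda F\in L^\infty$. Then $E$ has a unique extension to a parabolic sheaf on $(\bar X,D)$ to which $h$ is adapted.
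\end{thm}
\pf Proposition \ref{point} settles the points of $S$, since a reflexive extension across a point is unique.

Along $D$ we first twist $h$ by a suitable $c^0$. We may then assume that Lemma \ref{lattice} provides extensions $\EE_y:=\EE_{y\bf1}$ for all $y$ in a set $T\subset[0,1)$ of full measure containing $0$. Estimating the pairings of sections by (\ref{two}), we find
$$\EE_0(-D)\subset\EE_{y'}\subset\EE_y\subset\EE_0\qquad\hbox{for }y<y'\hbox{ in }T.$$

At the general point of $D_i$, the images of the $\EE_y$ determine a decreasing family of subbundles of $\EE_0|_{D_i}$. This is a flag with weights in $[0,1]$, the weight of a vector being the supremum of the $y$ for which it lies in the subbundle. Being reflexive, $\EE_y$ is determined by these subbundles.

Take a compatible frame $e_j$ of $\EE_0$ with weights $a_{ij}$, and coordinates with $D_i=\{z_1=0\}$. Then $z_2e_j$ is a section of $\EE_y$ for $y<a_{ij}$, and $z_1^{-1}e_j^*$ is a section of $\EE_y^\vee$ for $y>a_{ij}$.

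Apply (\ref{two}) with $y$ close to $a_{ij}$ on either side, and with $y=0$ if there is no such $y$. At a smooth point of $D$ the factor $z_2$ is not needed. At a crossing we work in the region $|z_1|\le|z_2|$ and add the crossing to the finite set, so that powers of $z_2$ are absorbed by $\delta^{-C}$; the other region is symmetric. For each $\varepsilon>0$ we obtain
$$|e_j|_h\le C\delta^{-C}\prod_i|\sigma_i|^{a_{ij}-\varepsilon},\qquad|e_j^*|_h\le C\delta^{-C}\prod_i|\sigma_i|^{-a_{ij}-\varepsilon}.$$
So the distance between $h$ and the diagonal metric with these weights is negligible.

Finally, undo the twist, and multiply the $e_j$ by monomials so that all weights lie in $[0,1)$. The diagonal metrics are mutually bounded on overlaps, so the new frames define a parabolic sheaf.

For uniqueness, let $e_j$ and $e'_j=\sum_kg_{kj}e_k$ be compatible frames of two such extensions. For each $\varepsilon$ we have $g_{kj}=O(|\sigma_i|^{a'_{ij}-a_{ik}-\varepsilon})$ at the general point of $D_i$. So $g$ is holomorphic and respects the weighted flags, and the same is true of $g^{-1}$.\qed

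\section{The generalized vortex equation}

Fix a bounded smooth function $t$, and put
$$\lambda:=\frac1{4\pi}\int_Xt,\qquad d_\lambda(\FF):=\deg_g\FF-\lambda\rk\FF .$$
The following is Bradlow's condition [Br], with parabolic degrees.

\begin{dt}
A parabolic pair $(\EE,\varphi)$ with $\varphi\ne0$ is $\lambda$-stable if

(1) $d_\lambda(\FF)<0$ for all saturated $\FF$ with $0\ne\FF\subset\EE$;

(2) $d_\lambda(\FF)<d_\lambda(\EE)$ for all saturated $\FF\ne\EE$ with $\varphi\in H^0(\FF)$.

\noindent A parabolic sheaf $\EE$ is stable of slope $\lambda$ if $d_\lambda(\EE)=0$ and $d_\lambda(\FF)<0$ for all saturated $\FF\ne0,\EE$. A pair is $\lambda$-polystable if it is a direct sum of at most one $\lambda$-stable pair and of stable sheaves of slope $\lambda$ with zero section.
\end{dt}

For a metric $h$ put $m(h):=i\Lambda F_h+\frac12\varphi\otimes\bar\varphi^h-\frac12t\id$. We recall some identities of Donaldson and Simpson [S]. Let $h=ke^\xi$, and let $\partial_y$ and $F_y$ belong to the metric $h_y=ke^{y\xi}$. Since $\frac d{dy}F_y=\dv\partial_y\xi$,
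\begin{equation}\label{bc}
\frac d{dy}\tr(\xi F_y)=\tfrac12\dv\partial|\xi|^2+\tr(\partial_y\xi\wedge\dv\xi),\qquad\frac d{dy}\tr(F_y^2)=2\dv\partial\tr(\xi F_y).
\end{equation}
The form $i\tr(\partial_y\xi\wedge\dv\xi)$ is non-negative, with trace $|\dv\xi|^2_{h_y}$. If $m(h)=0$, the first identity gives
\begin{equation}\label{key}
\tfrac12L|\xi|^2=q(\xi)+n(\xi)+\tr(m(k)\xi),
\end{equation}
where, in a unitary eigenbasis of $\xi$,
$$q(\xi):=\int_0^1|\dv\xi|^2_{h_y}dy=\sum_{i,j}\frac{e^{\xi_i-\xi_j}-1}{\xi_i-\xi_j}|(\dv\xi)_{ij}|^2,\qquad n(\xi):=\tfrac12\sum_i\xi_i(e^{\xi_i}-1)|\varphi_i|^2 .$$
Both terms are non-negative. Since $|\tr(\xi\dv\xi)|^2\le|\xi|^2q(\xi)$, the function $w=(\varepsilon+|\xi|^2)^{1/2}$ satisfies
\begin{equation}\label{sub}
Lw\ge\varepsilon w^{-3}q(\xi)+w^{-1}n(\xi)-|m(k)| .
\end{equation}
In particular $L|\xi|\ge-|m(k)|$ weakly.

We also use the interior estimate of Bando and Siu [BS, Proposition 1], in the scale invariant form of [JW, Theorem C.1]. If $\xi$ and $\Lambda F_h$ are bounded by $M$ on a ball of radius $d$ in a fixed compact set, then at the centre
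\begin{equation}\label{bs}
d\,|\nabla\xi|\le C(M)\,(\sup|\xi|+d^2).
\end{equation}

\begin{lm}\label{dirichlet}
On a smoothly bounded relatively compact domain $\Omega\subset X$ with non-empty boundary, the equation $m(h)=0$ has a solution with any prescribed smooth boundary value $k$.
\end{lm}
\pf Consider the equations $i\Lambda F_h+\frac y2(\varphi\otimes\bar\varphi^h-t\id)=0$ for $y\in[0,1]$. Donaldson [Do] proved that $\Lambda F_h=0$ is solvable with arbitrary boundary values on every compact K\"ahler manifold with boundary. This is the case $y=0$.

The linearization at a solution has the quadratic form $\|\dv\xi\|^2+\frac y2\|\xi\varphi\|^2$ on Hermitian endomorphisms vanishing on $\partial\Omega$, so it is invertible.

For closedness write $h=ke^\xi$. From $L|\xi|\ge-C$ we get $|\xi|\le C\dist(\cdot,\partial\Omega)$, and then (\ref{bs}) bounds $\nabla\xi$ up to the boundary. The equation now bounds the Laplacian of $e^\xi$, and linear elliptic theory bounds all derivatives.\qed

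Model metrics need not have finite energy at $S$. We correct this by approximation on the resolution, as in [BS].

\begin{lm}\label{background}
Every parabolic pair has an adapted metric $k$, equal to a model metric near $D$, such that $F_k\in L^2$ and $|\varphi|_k$ is bounded.
\end{lm}
\pf Only the points $p\in S$ need attention. Let $\hat U$ be the preimage in $\hat X$ of a small closed neighbourhood of $p$ with smooth boundary, and let $k_0$ be a smooth metric in $\hat\EE$. Using a regularized maximum, put
$$\omega_j:=i\partial\dv\max(\psi,-j)+\theta/j .$$
These are K\"ahler forms on $\hat U$, and they converge smoothly to $i\partial\dv\psi$ away from the exceptional curve.

By [Do] there are metrics $k_j=k_0e^{\xi_j}$ with $\Lambda_jF_{k_j}=0$ and $\xi_j=0$ on $\partial\hat U$. By (\ref{rho}),
$$L_j|\xi_j|\ge-|\Lambda_jF_{k_0}|\ge-C\Lambda_j\theta=-CL_j\rho ,$$
with $C$ independent of $j$. The maximum principle gives $|\xi_j|\le-C\rho$, and also $|\varphi|_{k_j}\le\max_{\partial\hat U}|\varphi|_{k_0}$.

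As in Lemma \ref{dirichlet}, a subsequence converges smoothly away from the exceptional curve, up to the boundary. The limit $k$ is adapted.

The energy of $k_j$ with respect to $\omega_j$ equals $\int_{\hat U}\tr(F_{k_j}^2)$. This differs from $\int_{\hat U}\tr(F_{k_0}^2)$ by a boundary integral, so it is bounded. By Fatou's lemma and B.i), $F_k\in L^2$.\qed

The next proof combines exhaustion by Dirichlet problems, as in [M2], with the limit argument of Uhlenbeck-Yau, Simpson and Bradlow.

\begin{pr}\label{exist}
Every $\lambda$-polystable parabolic pair has an adapted metric $h$ with $m(h)=0$ and $F_h\in L^2$.
\end{pr}
\pf For compact $X$ see [OT, Theorem 3.3] and [UY]. Let $X$ be non-compact. It suffices to treat one stable summand. Take $k$ from Lemma \ref{background}; then $m(k)\in L^2$. Suppose first that $\varphi\ne0$.

\medskip\noindent{\it Step 1. Approximation.}

Exhaust $X$ by smooth domains $\Omega_j$. Let $h_j=ke^{\xi_j}$ be the solution on $\Omega_j$ with $\xi_j=0$ on the boundary, and extend $\xi_j$ by zero. By (\ref{phi}) and the maximum principle, $|\varphi|_{h_j}$ is uniformly bounded.

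By (\ref{hardy}) the equation $-Lv+\zeta v=|m(k)|$ has a solution $v\in H^1(X)$, which is continuous and non-negative. Let $l_j$ be the maximum of $|\xi_j|$ on the support of $\zeta$. The maximum principle for $-L+\zeta$, and integration of (\ref{key}), give
\begin{equation}\label{apriori}
|\xi_j|\le l_j+v,\qquad\int_X\big(q(\xi_j)+n(\xi_j)+\tr(m(k)\xi_j)\big)=0 .
\end{equation}

\medskip\noindent{\it Step 2. The sequence $l_j$ is bounded.}

Otherwise we may assume $l_j\to\infty$. Put $u_j:=\xi_j/l_j$, and divide the integral in (\ref{apriori}) by $l_j$. The first two terms then involve the functions $(e^{lx}-1)/x$ and $x(e^{lx}-1)$ with $l=l_j$, and both increase with $l$.

Hence $u_j$ is locally bounded in $H^1$, and a subsequence converges weakly and almost everywhere to some $u$ with $|u|\le1$. We have $u\ne0$, by the local mean value inequality for $L|u_j|\ge-|m(k)|/l_j$. The third term converges by dominated convergence, since $|m(k)|(1+v)\in L^1$.

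In the first two terms replace $l_j$ by a fixed $l$, pass to the limit on compact sets, and let $l\to\infty$. This shows that $\dv u$ has no component from an eigenspace of $u$ to one with a greater or equal eigenvalue. It also shows that $\varphi$ has no component in a positive eigenspace.

By the local arguments of [S, Lemmas 5.5, 5.6], the eigenvalues of $u$ are constant, and its spectral projections $\Pi_y$ for $(-\infty,y]$ are weakly holomorphic subbundles. By [UY] they define saturated subsheaves $\FF_y\subset\EE|_X$, and $\varphi\in H^0(\FF_y)$ for $y\ge0$. The limit of the second term cancels the contribution of $\varphi$ to the third. What remains is
$$\int_\R\|\dv\Pi_y\|^2dy+\int_X\tr\big((i\Lambda F_k-\tfrac12t\id)u\big)\le0 .$$

By Proposition \ref{degree} the sheaves $\FF_y$ extend to $\bar X$. Since
$$u=\int_0^\infty(1-\Pi_y)\,dy-\int_{-\infty}^0\Pi_y\,dy,$$
the same proposition turns the inequality into
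$$\int_0^\infty\big(d_\lambda(\EE)-d_\lambda(\FF_y)\big)dy-\int_{-\infty}^0d_\lambda(\FF_y)\,dy\le0 .$$
As $u\ne0$, this contradicts stability.

By (\ref{bs}) and elliptic regularity, a subsequence of the $h_j$ now converges smoothly on compact sets to a solution $h=ke^\xi$. By (\ref{apriori}) and Fatou's lemma,
\begin{equation}\label{finite}
\xi\in L^2,\qquad q(\xi)\in L^1,\qquad\Lambda F_h\in L^\infty .
\end{equation}

If $\varphi=0$, then $\int\tr m(k)=2\pi d_\lambda(\EE)=0$. So we can solve $Lf=\tr m(k)/r$ with $f\in H^1(X)$. Run the same argument with $ke^f$ in place of $k$. Then $\xi_j$ and $u$ are trace-free, so $u$ has at least two eigenvalues, and stability again gives a contradiction. Adding $f\id$ to the limit, we obtain (\ref{finite}) relative to $k$.

\medskip\noindent{\it Step 3. Energy and growth.}

By (\ref{bc}),
$$\int_X\chi_R\big(\tr F_h^2-\tr F_k^2\big)=2\int_X\dv\partial\chi_R\wedge\int_0^1\tr(\xi F_y)\,dy .$$
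Insert the first identity of (\ref{bc}). The term $\dv\partial|\xi|^2$ contributes nothing, by Stokes' theorem. The rest is bounded by $CR^{-1}\int(|\xi||F_k|+q(\xi))$, which tends to $0$. Since
$$|F_h|^2\,\frac{\omega^2}2=\tr F_h^2+|\Lambda F_h|^2\,\frac{\omega^2}2,$$
we conclude that $F_h\in L^2$.

Proposition \ref{point} now shows that $h$ is adapted at $S$. Near $D$ the endomorphism $m(k)$ is bounded, so (\ref{mv}), applied to $1+|\xi|$, gives $|\xi|\le C\prod\tau_i^{1/2}$. This function is negligible, because $\sqrt{\tau_1\tau_2}\le\varepsilon\max(\tau_1,\tau_2)+\varepsilon^{-1}\min(\tau_1,\tau_2)$, and $\min(\tau_1,\tau_2)\le\ell_p+C$ near a crossing $p$.\qed

\section{Moduli of monopoles, vortices, and parabolic pairs}

By Lemma \ref{bounded} and Theorem \ref{ext}, a finite energy solution $(A,\varphi)$ of $(V_t)$ determines a parabolic sheaf $\EE_A$. The section $\varphi$ is bounded and the weights are less than $1$, so $\varphi$ extends to a section of $\EE_A$. We call a solution \emph{irreducible} if its stabilizer in the group of all smooth unitary automorphisms of $E$ is trivial.

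\begin{thm}\label{vortex}
Let $(X,g)$ be a K\"ahler surface with cusps, let $t$ be a bounded smooth function, and put $\lambda=\frac1{4\pi}\int_Xt$. The map $(A,\varphi)\mapsto(\EE_A,\varphi)$ is a bijection from the gauge equivalence classes of finite energy solutions of $(V_t)$ in $E$ to the isomorphism classes of $\lambda$-polystable parabolic pairs of topological type $E$ over $X$. Irreducible solutions correspond to $\lambda$-stable pairs.
\end{thm}
\pf For a solution and a saturated subsheaf $\FF\subset\EE_A$, Proposition \ref{degree} gives
$$2\pi d_\lambda(\FF)=-\|\dv\Pi\|^2-\tfrac12\|\Pi\varphi\|^2 .$$
So all stability inequalities hold, except that equality may occur. In that case $\Pi$ is parallel, and $E$ splits orthogonally, with $\varphi$ in one summand. The summands are again solutions of finite energy, and $\EE_A$ splits accordingly by the uniqueness in Theorem \ref{ext}. By induction on the rank, the pair is polystable.

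The pair is $\lambda$-stable exactly when there is no non-zero parallel subbundle orthogonal to $\varphi$. This is equivalent to irreducibility.

Surjectivity is Proposition \ref{exist}. For injectivity, let $k$ and $h=ke^\xi$ be adapted solutions on the same pair. The function $w=(1+|\xi|^2)^{1/2}$ is negligible, and (\ref{sub}) gives $Lw\ge w^{-3}q(\xi)+w^{-1}n(\xi)$. By Lemma \ref{stokes} we have $q(\xi)=n(\xi)=0$, that is, $\dv\xi=0$ and $\xi\varphi=0$. So $e^{\xi/2}$ is a holomorphic isometry from $h$ to $k$ which fixes $\varphi$.\qed

We can now deduce the main result.

\medskip\noindent{\bf Proof of Theorem \ref{main}: }By Lemma \ref{decouple}, it only remains to compute $\lambda$ for $t=-s$. The metric induced by $g$ in $K_X$ is adapted to $K_{\bar X}(D)$ with weights zero. At $S$ this follows from Proposition \ref{point}, and near $D$ a local frame has norm comparable to $\prod\tau_i$. Proposition \ref{degree} gives
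$$\lambda=-\frac1{4\pi}\int_Xs=\frac1{4\pi}\int_Xi\Lambda F_{K_X}=\frac12\deg_g(K_{\bar X}+D).$$\qed

\section{Applications}

\begin{pr}\label{examples}
The following are K\"ahler surfaces with cusps, with $\bar X$ projective:

i) complete K\"ahler surfaces of finite volume whose sectional curvature lies between two negative constants, in particular all smooth ball quotients of finite volume;

ii) quotients of the product of two upper half planes by torsion-free subgroups of finite index in Hilbert modular groups;

iii) complements of simple normal crossing divisors in smooth projective surfaces, with any K\"ahler metric of Poincar\'e type and bounded Ricci curvature.

\noindent In the first two cases $D=0$.
\end{pr}
\pf i) By Siu and Yau [SY], adding one point to each end gives a normal projective surface. Each end is the quotient of a horoball by a parabolic group [E]. The Busemann function is of class $C^2$ and has gradient of norm $1$. Its Hessian vanishes in the gradient direction, and lies between two positive constants on the horospheres [HI]. Its Levi form is therefore comparable to $\omega$, and a smooth approximation satisfies B.i).

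By the Schwarz lemma, $g$ is dominated by a Poincar\'e metric on a resolution with normal crossings. Hence $\dist(o,x)=O(\log|\log|x||)$, which gives B.ii). Condition B.iii) holds on any domain in a simply connected complete manifold of non-positive curvature [HS].

ii) Take the Baily-Borel compactification, and $\psi=-\log({\rm Im}\,z_1\,{\rm Im}\,z_2)$ at the cusp $\infty$. The other two conditions follow as in i).

iii) This is the definition with $S=\emptyset$.\qed

Case iii) includes the complete K\"ahler-Einstein metrics of [K], which exist when $K_{\bar X}+D$ is ample.

If $D=0$ and $\bar X$ is projective, reflexive sheaves on $\bar X$ are the same as algebraic vector bundles on $X$. So Theorem \ref{main}, and Theorem \ref{vortex} with $t=0$ and $\varphi=0$, give:

\begin{co}
Let $X$ be as in Proposition \ref{examples} i) or ii).

i) The irreducible ${\rm U}(r)$-monopoles of finite energy with $J(A)<0$ correspond bijectively to the $\frac12\deg_g(K_X)$-stable pairs consisting of an algebraic vector bundle of rank $r$ on $X$ and a section.

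ii) The anti-self-dual ${\rm U}(r)$-connections of finite energy correspond bijectively to the polystable algebraic vector bundles of rank $r$ and degree zero on $X$.
\end{co}

On a general surface with cusps, ii) holds with polystable parabolic sheaves in place of algebraic bundles.

Finally let $r=1$. A parabolic pair with $\varphi\ne0$ and weights $a_i$ is determined up to isomorphism by the real divisor $Z={\rm div}(\varphi)+\sum a_iD_i$. Its degree is $\deg_gZ$, and stability only asks that this be less than $\lambda$. Witten's description of abelian monopoles by divisors therefore takes the following form.

\begin{co}
On a K\"ahler surface with cusps, the finite energy monopoles with $J(A)<0$, in all unitary line bundles together, correspond bijectively to the divisors
$$Z=Z_0+\sum_ib_iD_i\qquad\hbox{with}\qquad\deg_gZ<\tfrac12\deg_g(K_{\bar X}+D).$$
Here $Z_0$ is an effective Weil divisor on $\bar X$ with no component in $D$, and the $b_i$ are non-negative real numbers.
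\end{co}

\bigskip
\parindent0cm
\parskip4pt
\centerline{\Large\bf Bibliography}
\bigskip

[A] Atiyah, M. F.: {\it Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32-33, 43-72 (1976)

[Ba] Bando, S.: {\it Removable singularities for holomorphic vector bundles}, T\^ohoku Math. J. 43, 61-67 (1991)

[BS] Bando, S.; Siu, Y.-T.: {\it Stable sheaves and Einstein-Hermitian metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 39-50 (1994)

[Bi1] Biquard, O.: {\it Sur les fibr\'es paraboliques sur une surface complexe}, J. London Math. Soc. 53, 302-316 (1996)

[Bi2] Biquard, O.: {\it Fibr\'es de Higgs et connexions int\'egrables: le cas logarithmique (diviseur lisse)}, Ann. Sci. \'Ec. Norm. Sup. 30, 41-96 (1997)

[Bi3] Biquard, O.: {\it M\'etriques d'Einstein \`a cusps et \'equations de Seiberg-Witten}, J. reine angew. Math. 490, 129-154 (1997)

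[Br] Bradlow, S. B.: {\it Special metrics and stability for holomorphic bundles with global sections}, J. Diff. Geom. 33, 169-214 (1991)

[Ch] Chen, X.: {\it Admissible Hermitian-Yang-Mills connections over normal varieties}, Math. Ann. (2025)

[CG] Cornalba, M.; Griffiths, P.: {\it Analytic cycles and vector bundles on non-compact algebraic varieties}, Invent. math. 28, 1-106 (1975)

[Da] Davies, E. B.: {\it Heat kernels and spectral theory}, Cambridge University Press (1989)

[De] Demailly, J.-P.: {\it Complex analytic and differential geometry}, Institut Fourier, Grenoble (2012)

[Do] Donaldson, S. K.: {\it Boundary value problems for Yang-Mills fields}, J. Geom. Phys. 8, 89-122 (1992)

[E] Eberlein, P.: {\it Lattices in spaces of nonpositive curvature}, Ann. of Math. 111, 435-476 (1980)

[F] Frank, R. L.: {\it Cwikel's theorem and the CLR inequality}, J. Spectr. Theory 4, 1-21 (2014)

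[G] Gromov, M.: {\it K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Diff. Geom. 33, 263-292 (1991)

[GHS] Gromov, M.; Henkin, G.; Shubin, M.: {\it Holomorphic $L^2$ functions on coverings of pseudoconvex manifolds}, Geom. Funct. Anal. 8, 552-585 (1998)

[HI] Heintze, E.; Im Hof, H.-C.: {\it Geometry of horospheres}, J. Diff. Geom. 12, 481-491 (1977)

[HS] Hoffman, D.; Spruck, J.: {\it Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. 27, 715-727 (1974)

[JW] Jacob, A.; Walpuski, T.: {\it Hermitian Yang-Mills metrics on reflexive sheaves over asymptotically cylindrical K\"ahler manifolds}, Comm. Partial Diff. Eq. 43, 1566-1598 (2018)

[J] Jinnouchi, S.: {\it The Kobayashi-Hitchin correspondence for nef and big classes}, arXiv:2603.10312 (2026)

[K] Kobayashi, R.: {\it K\"ahler-Einstein metric on an open algebraic manifold}, Osaka J. Math. 21, 399-418 (1984)

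[LN] Li, J.; Narasimhan, M. S.: {\it Hermitian-Einstein metrics on parabolic stable bundles}, Acta Math. Sinica 15, 93-114 (1999)

[LiT] Li, X.; Tian, G.: {\it Compactification of parabolic Hermitian-Einstein moduli spaces on complex surfaces}, arXiv:2610.38958 (2026)

[LT] L\"ubke, M.; Teleman, A.: {\it The universal Kobayashi-Hitchin correspondence on Hermitian manifolds}, Mem. Amer. Math. Soc. 183 (2006)

[M1] Mochizuki, T.: {\it Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340 (2011)

[M2] Mochizuki, T.: {\it Kobayashi-Hitchin correspondence for analytically stable bundles}, Trans. Amer. Math. Soc. 373, 551-596 (2020)

[OT] Okonek, Ch.; Teleman, A.: {\it The coupled Seiberg-Witten equations, vortices, and moduli spaces of stable pairs}, Int. J. Math. 6, 893-910 (1995)

[Ro] Rollin, Y.: {\it Surfaces k\"ahl\'eriennes de volume fini et \'equations de Seiberg-Witten}, Bull. Soc. Math. France 130, 409-456 (2002)

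[Ru] Rumin, M.: {\it Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. 20, 817-844 (2010)

[SC] Saloff-Coste, L.: {\it Uniformly elliptic operators on Riemannian manifolds}, J. Diff. Geom. 36, 417-450 (1992)

[S] Simpson, C. T.: {\it Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1, 867-918 (1988)

[Si] Siu, Y.-T.: {\it Techniques of extension of analytic objects}, Marcel Dekker (1974)

[SY] Siu, Y.-T.; Yau, S.-T.: {\it Compactification of negatively curved complete K\"ahler manifolds of finite volume}, Ann. of Math. Studies 102, 363-380 (1982)

[UY] Uhlenbeck, K. K.; Yau, S.-T.: {\it On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39, S257-S293 (1986)

[W] Witten, E.: {\it Monopoles and four-manifolds}, Math. Res. Lett. 1, 769-796 (1994)

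[WZ] Wu, D.; Zhang, X.: {\it Hermitian-Einstein equations on noncompact manifolds}, arXiv:2406.11449 (2024)

[ZZZ] Zhang, C.; Zhang, P.; Zhang, X.: {\it Higgs bundles over non-compact Gauduchon manifolds}, arXiv:1804.08994 (2018)

\end{document}
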